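\documentclass[a4paper]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{tikz-cd}
\usepackage[mathscr]{eucal}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{definition*}{Definition}

\newcommand{\A}{\mathscr{A}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\Spc}{\widehat{\mathcal{S}}}
\newcommand{\h}{\mathrm{h}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\map}{\mathrm{map}}
\newcommand{\colim}{\mathrm{colim}}

\title[Telescopes and adjoint functor theorems]{Telescopes, adjoint functor theorems, and higher Brown representability}
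\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the general adjoint functor theorem of Nguyen--Raptis--Schrade for weakly complete $n$-categories, $2 \leq n \leq \infty$, and remove its smallness hypothesis on the target. The proof uses only diagrams indexed by graphs and is the same for all $n$. The same lemmas yield the finite version of the theorem, the detection of adjoints on homotopy categories, and Brown representability for compactly generated $n$-categories.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Freyd's General Adjoint Functor Theorem (GAFT) says that a continuous functor on a complete, locally small category is a right adjoint as soon as it has solution sets \cite[V.6]{ML}. Homotopy categories usually have only weak limits, and for them the corresponding role is played by the representability theorems of Brown \cite{Br} and Heller \cite{He}. Nguyen, Raptis and Schrade extended the GAFT to $\infty$-categories in \cite{NRS1}. In \cite{NRS2}, they used the higher weak limits of \cite{Ra} to place both kinds of theorem in the following setting, which contains the homotopy $n$-category of every complete $\infty$-category.

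\begin{definition*}[Definition \ref{weakly_complete}]
For $1 \leq n \leq \infty$, an $n$-category is \emph{(finitely) weakly complete} if it has small (finite) products, and every cospan in it has a weak pullback of order $n-1$.
\end{definition*}

The purpose of this paper is to give simpler proofs of the main results of \cite{NRS2}. The principal one is the following; the conditions on $G$ are recalled in Definition \ref{conditions}.

\begin{theorem*}[$n$-GAFT -- Theorem \ref{nGAFT}]
Let $2 \leq n \leq \infty$, let $\D$ be a locally small weakly complete $n$-category, and let $\C$ be any $n$-category. A functor $G \colon \D \to \C$ is a right adjoint exactly when it satisfies the solution set condition and preserves small products and weak pullbacks of order $n-1$.
\end{theorem*}

This is \cite[Theorem 3.3.3]{NRS2}, except that $\C$ is assumed there to be $2$-locally small, as it is in the case $n = \infty$ of \cite[Theorem 3.2.5]{NRS1}. The other main results \cite[Theorems 3.3.2, 3.3.5 and 4.2.11]{NRS2} are obtained with their original hypotheses.

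\begin{theorem*}[$n$-GAFT$_{\mathrm{fin}}$ -- Theorem \ref{nGAFTfin}]
Let $1 \leq n \leq \infty$ and let $G \colon \D \to \C$ be a functor of $n$-categories with $\D$ finitely weakly complete. The following are equivalent:
\begin{enumerate}
\item $G$ is a right adjoint.
\item $G$ preserves finite products and weak pullbacks of order $n-1$, and satisfies the $h$-initial object condition.
\item $G$ preserves finite products and weak pullbacks of order $n-1$, and $\h(G)$ is a right adjoint.
\end{enumerate}
\end{theorem*}

\begin{theorem*}[Theorem \ref{Brown}]
For $1 \leq n \leq \infty$, Brown representability holds in every compactly generated $n$-category.
\end{theorem*}

The proof of the $n$-GAFT in \cite{NRS2} constructs an initial object of each slice $G_{c/}$. It estimates the orders of weak limits in slices and pullbacks of $\infty$-categories, for diagrams of varying dimension. It then shows that a solution set spans a coinitial subcategory, using a lemma on joins whose proof relies on the necklace model for mapping spaces. This gives a cone on the identity functor, from which a coherent idempotent is built and split. The case $n=2$ needs a further argument, and Brown representability needs a separate criterion for terminal objects.

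We work instead with the functor $F = \map_{\C}(c, G(-))$ and use none of these steps. Freyd's argument, carried out in the ordinary category $\h(G_{c/})$, provides an endomorphism $e$ which equalizes all parallel pairs of arrows out of a weakly initial object. We do not try to make $e$ coherently idempotent. We form the telescope $T$ of corepresentable functors along $e$, for which no coherence is required. The map $T \to F$ has connected fibers, and an induction with free loop spaces shows that it is an equivalence. So $F$ is a colimit of corepresentable functors over a graph, and a single weak limit over this graph corepresents it.

The induction, a form of Whitehead's theorem, is given in \textbf{Section \ref{sec:weak}}, together with the one fact about weak (co)limits that we need. The adjoint functor theorems are proved in \textbf{Section \ref{sec:AFT}}. In \textbf{Section \ref{sec:Brown}}, the same tools reduce higher Brown representability to the classical argument.

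\medskip

Several ingredients come from earlier work. The construction of $e$ is Freyd's, in the form that leads to Heller's theorem on retracts of representable functors \cite{He} (see also \cite{Mo}). Splitting idempotents by telescopes is a standard device \cite{BN}, \cite[4.4.5]{HTT}, and a weak limit of order $1$ of a tower is used for this purpose in \cite[Proposition 3.2.7]{NRS2}. Lemma \ref{graphs} is a variant, in dimension one, of the construction of weak colimits in \cite[Proposition 3.10]{Ra}. Lemma \ref{Whitehead} is a relative version of the argument with cotensors in \cite[Proposition 2.2.2]{NRS1} and \cite[Lemma 3.2.5]{NRS2}, and the elementary implications in Lemma \ref{criterion1} are close to \cite[Lemma 3.3.2]{NRS1}. The construction in Section \ref{sec:Brown} is that of Brown and Heller; a version for $n=2$ is due to Arlin \cite{Ar}. Our contribution is to apply the Whitehead argument to the telescope itself, \emph{before} any representing object is known, and to observe that smallness of the target is unnecessary (Lemma \ref{size}). No result of \cite{NRS1, NRS2, Ra} is used in the proofs.

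\medskip

\noindent \textbf{Conventions and terminology.} Smallness refers to a fixed universe and is understood up to equivalence. We write $\Spc$ for the $\infty$-category of spaces in a larger universe, relative to which all given categories are small. Throughout, $1 \leq n \leq \infty$. The only property of $n$-categories \cite[2.3.4]{HTT} that we use is that their mapping spaces are $(n-1)$-truncated. The ordinary homotopy category is denoted by $\h(-)$.

A map of spaces is \emph{$k$-connected} if its homotopy fibers are $(k-1)$-connected. Thus $0$-connected means surjective on $\pi_0$, and $1$-connected means that the fibers are non-empty and connected. For $n = \infty$, the truncation condition is empty and $(n-1)$-connected maps are equivalences. Besides the Yoneda lemma and basic facts about (co)limits, we use that sequential colimits of spaces commute with finite limits and with homotopy groups. Numbered references to \cite{NRS1, NRS2} follow the arXiv versions.

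\section{Higher weak colimits and half-exact functors} \label{sec:weak}

\subsection{Recollections} Let $X \colon K \to \A$ be a diagram in an $\infty$-category. A cocone on $X$ with vertex $x$ is a \emph{weak colimit of order $t$} if the map
\[
\map_{\A}(x,z) \longrightarrow \lim\nolimits_{K^{\op}} \map_{\A}(X(-),z)
\]
is $t$-connected for all $z \in \A$. The fibers of these maps are the mapping spaces out of the given cocone in $\A_{X/}$, so this agrees with the definition in \cite{Ra, NRS2}. Weak limits are dual.

\begin{definition} \label{weakly_complete}
An $n$-category is \emph{(finitely) weakly cocomplete} if it has small (finite) coproducts, and every span in it has a weak pushout of order $n-1$. It is \emph{(finitely) weakly complete} if its opposite is (finitely) weakly cocomplete.
\end{definition}

For the rest of this section, $\A$ is a (finitely) weakly cocomplete $n$-category. Statements with parentheses can be read in either the small or the finite version. We write $\PP(\A) = \mathrm{Fun}(\A^{\op}, \Spc)$, and $j \colon \A \to \PP(\A)$ for the Yoneda embedding.

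\begin{definition} \label{half_exact}
A functor $F \in \PP(\A)$ is \emph{(finitely) half-exact} if its values are $(n-1)$-truncated and the following hold.
\begin{itemize}
\item[(B1)] $F$ takes small (finite) coproducts in $\A$ to products.
\item[(B2)] If $y$ is a weak pushout of order $n-1$ of a span $b \leftarrow c \to d$, then $F(y) \to F(b) \times_{F(c)} F(d)$ is $(n-1)$-connected.
\end{itemize}
\end{definition}

\begin{example} \label{telescopes}
Representable functors are (finitely) half-exact, by the definition of weak colimits. The \emph{telescope} of a sequence $x_0 \to x_1 \to \cdots$ in $\A$ is the colimit $T = \colim_k\, jx_k$ in $\PP(\A)$. It is finitely half-exact, since it is computed objectwise and sequential colimits of spaces preserve finite limits, truncatedness, and the connectivity of maps.
\end{example}

\subsection{Diagrams indexed by graphs} A \emph{graph} is a simplicial set of dimension $\leq 1$. For a diagram $X \colon K \to \A$ we put $|X| = \colim_K\, jX \in \PP(\A)$. A map $|X| \to jy$ is the same as a cocone on $X$ with vertex $y$. The inclusion of the graph $0 \to 1 \to 2 \to \cdots$ in the nerve of $\N$ is a categorical equivalence, so telescopes are of the form $|X|$ with $K$ a graph.

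\begin{lemma} \label{graphs}
For every diagram $X \colon K \to \A$ indexed by a small (finite) graph, there are an object $y \in \A$ and a map $s \colon |X| \to jy$ such that
\[
s^* \colon H(y) \simeq \map(jy, H) \longrightarrow \map(|X|, H)
\]
is $(n-1)$-connected for all (finitely) half-exact $H$.
\end{lemma}
\begin{proof}
The graph $K$ is obtained from its vertices $v$ by attaching a copy of $\Delta^1$ for each non-degenerate edge $a \colon a_0 \to a_1$. The resulting decomposition of the colimit \cite[Proposition 4.4.2.2]{HTT} presents $|X|$ as the pushout of
\[
\coprod_v jX(v) \longleftarrow \coprod_a \big(jX(a_0) \sqcup jX(a_1)\big) \longrightarrow \coprod_a jX(a_1).
\]
Let $b \leftarrow c \to d$ be the corresponding span formed with the coproducts of $\A$, and let $y$ be a weak pushout of it of order $n-1$. The comparison maps $\coprod jx_i \to j(\coprod x_i)$ define a map from the displayed span to $jb \leftarrow jc \to jd$, and hence a map $s \colon |X| \to jy$. By (B1), the functor $\map(-,H)$ inverts the comparison maps. So $s^*$ is the map $H(y) \to H(b) \times_{H(c)} H(d)$ of (B2).
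\end{proof}

If $X$ is constant at $z$, then $\map(|X|,H)$ is the space $H(z)^K$ of maps from $K$ to $H(z)$. For each $z$, we fix an object $\Lambda z$ given by the lemma for the constant diagram on $K = S^1 = \Delta^1/\partial\Delta^1$. It comes with $(n-1)$-connected maps $H(\Lambda z) \to H(z)^{S^1}$, natural in the finitely half-exact functor $H$.

\subsection{A Whitehead lemma} All homotopy groups above $\pi_1$ will be handled by the next lemma.

\begin{lemma} \label{Whitehead}
Let $\varphi \colon H \to F$ be a map of finitely half-exact functors, and let $\Z$ be a collection of objects of $\A$ closed under $\Lambda$. If $\varphi_z \colon H(z) \to F(z)$ is $1$-connected for all $z \in \Z$, then it is an equivalence for all $z \in \Z$.
\end{lemma}
\begin{proof}
Suppose that $\varphi_z$ is $k$-connected for all $z \in \Z$, where $1 \leq k \leq n-1$. In the square
\[
\begin{tikzcd}
H(\Lambda z) \arrow[r] \arrow[d] & H(z)^{S^1} \arrow[d] \\
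F(\Lambda z) \arrow[r] & F(z)^{S^1}
\end{tikzcd}
\]
the horizontal maps and the left map are $k$-connected. Hence so is the right map. Its fiber over a constant loop is $\Phi^{S^1}$, where $\Phi$ is the corresponding fiber of $\varphi_z$. So both $\Phi$ and $\Phi^{S^1}$ are $(k-1)$-connected. The evaluation map $\Phi^{S^1} \to \Phi$ has a section and has fiber $\Omega\Phi$, so
\[
\pi_k \Phi = \pi_{k-1} \Omega\Phi \longrightarrow \pi_{k-1}(\Phi^{S^1}) = *
\]
has trivial kernel. Thus $\pi_k\Phi$ is trivial, and $\varphi_z$ is $(k+1)$-connected. By induction, $\varphi_z$ is $n$-connected. As its source and target are $(n-1)$-truncated, it is an equivalence.
\end{proof}

\subsection{Categories of elements} For $F \in \PP(\A)$, let $\A_{/F} = \A \times_{\PP(\A)} \PP(\A)_{/F}$. Its objects are the maps $\xi \colon jx \to F$, that is, the points $\xi \in F(x)$. The projection $\A_{/F} \to \A$ is the right fibration classified by $F$; in particular, it detects equivalences. We write $[\zeta, \xi]$ for the set of morphisms in $\h(\A_{/F})$.

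The mapping space from $\zeta \in F(z)$ to $\xi \in F(x)$ is the fiber of $\xi_z \colon \map_{\A}(z,x) \to F(z)$ over $\zeta$. A sequence $\xi_0 \to \xi_1 \to \cdots$ in $\A_{/F}$ determines a map $\varphi \colon T \to F$ from the telescope of the underlying sequence in $\A$. Since fibers and $\pi_0$ commute with sequential colimits,
\begin{equation} \label{fibers} \tag{$*$}
\pi_0\big(\text{fiber of } \varphi_z \text{ over } \zeta\big) \cong \colim_k\, [\zeta, \xi_k].
\end{equation}
Every sequence in $\h(\A_{/F})$ lifts to $\A_{/F}$, by choosing a representative of each arrow.

\begin{lemma} \label{cocones}
If $F$ is (finitely) half-exact, the following hold in $\h(\A_{/F})$.
\begin{enumerate}
\item Given a small (finite) family of objects, some object receives a morphism from each of them.
\item Given a small (finite) family of parallel pairs $f_i, g_i \colon \zeta_i \rightrightarrows \xi$, there is a morphism $u \colon \xi \to \xi'$ with $uf_i = ug_i$ for all $i$.
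\end{enumerate}
\end{lemma}
\begin{proof}
After choosing representatives, the data in either case form a diagram in $\A_{/F}$ indexed by a small (finite) graph, and it suffices to find a cocone on it. This diagram consists of a diagram $X$ in $\A$ and a map $|X| \to F$. Since $n - 1 \geq 0$, Lemma \ref{graphs} factors that map as $|X| \to jy \to F$. Such a factorization is a cocone in $\A_{/F}$.
\end{proof}

\section{Adjoint functor theorems} \label{sec:AFT}

\subsection{Criteria for representability} Our first criterion recognizes a representing object.

\begin{lemma}[Criterion I] \label{criterion1}
Let $\A$ be a finitely weakly cocomplete $n$-category and $F$ a finitely half-exact functor. For $\xi \colon jx \to F$, the following are equivalent:
\begin{itemize}
\item[(a)] $\xi$ is an equivalence.
\item[(b)] $\xi_z$ is bijective on $\pi_0$ for all $z \in \A$.
\item[(c)] Every morphism out of $\xi$ in $\h(\A_{/F})$ has a left inverse.
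\item[(d)] $\xi$ is terminal in $\h(\A_{/F})$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) $\Rightarrow$ (b) is clear.

(b) $\Rightarrow$ (c): Let $u \colon \xi \to \xi'$ be a morphism. Surjectivity gives a morphism $r \colon \xi' \to \xi$. By injectivity, $ru$ lies over the identity of $x$ in $\h(\A)$. So $ru$ is invertible, and $u$ has a left inverse.

(c) $\Rightarrow$ (d): For any $\zeta$, Lemma \ref{cocones}(1) gives morphisms $\zeta \to \xi' \leftarrow \xi$. The second has a left inverse, so $[\zeta,\xi]$ is non-empty. For $f, g \in [\zeta,\xi]$, Lemma \ref{cocones}(2) gives $u$ with $uf = ug$, and cancelling $u$ shows that $f = g$.

(d) $\Rightarrow$ (a): Condition (d) says that every $\xi_z$ is $1$-connected. Apply Lemma \ref{Whitehead}.
\end{proof}

The second criterion produces a representing object. A collection of objects is \emph{weakly terminal} if every object admits a morphism to one of its members. We need a preliminary remark on size. It is immediate when the fundamental groups of the values of $F$ are known to be small, which is what $2$-local smallness provides in \cite{NRS1, NRS2}.

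\begin{lemma} \label{size}
Let $\A$ be a locally small weakly cocomplete $n$-category and $F$ a half-exact functor. If $\A_{/F}$ has a weakly terminal object $\omega \colon jw \to F$, then the sets $[\zeta,\xi]$ are small.
\end{lemma}
\begin{proof}
Let $\zeta \in F(z)$ and $\xi \in F(x)$. The group $\pi_1(F(z),\zeta)$ acts transitively on each non-empty fiber of $[\zeta,\xi] \to \pi_0\map_{\A}(z,x)$, so it suffices to show that this group is small.

Let $\lambda$ be a small infinite cardinal bounding the orders of all fundamental groups of $\map_{\A}(z,w)$. If $\pi_1(F(z),\zeta)$ had more than $\lambda$ elements, there would be a small bouquet of circles $K$ and a map $\gamma \colon K \to F(z)$ whose image on $\pi_1$ has more than $\lambda$ elements. Lemma \ref{graphs}, for the constant $K$-diagram at $z$, gives a square
\[
\begin{tikzcd}
\map_{\A}(y,w) \arrow[r] \arrow[d, "\omega_y"'] & \map_{\A}(z,w)^K \arrow[d] \\
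F(y) \arrow[r] & F(z)^K
\end{tikzcd}
\]
whose left and bottom maps are surjective on $\pi_0$. So $\gamma$ factors up to homotopy through $\map_{\A}(z,w)$, contrary to the choice of $\lambda$.
\end{proof}

\begin{lemma}[Criterion II] \label{criterion2}
Let $n \geq 2$, let $\A$ be a locally small weakly cocomplete $n$-category, and let $F$ be half-exact. If $\A_{/F}$ has a small weakly terminal set, then $F$ is representable.
\end{lemma}
\begin{proof}
\emph{Step 1: Freyd's endomorphism.} We work in $\h(\A_{/F})$. By Lemma \ref{cocones}(1), there is a weakly terminal object $\omega$, and $[\omega,\omega]$ is small by Lemma \ref{size}. Lemma \ref{cocones}(2) gives $u \colon \omega \to \omega'$ with $ua = u$ for all $a \in [\omega,\omega]$. Composing $u$ with any morphism $\omega' \to \omega$, we obtain $e \in [\omega,\omega]$ with $ea = e$ for all $a \in [\omega,\omega]$.

Let $f, g \colon \zeta \rightrightarrows \omega$ be any parallel pair. In the same way, we can coequalize $f$ and $g$ and map back to $\omega$. This gives $a \in [\omega,\omega]$ with $af = ag$, and therefore
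\[
ef = eaf = eag = eg.
\]
So, for every $\zeta$, composition with $e$ is a constant self-map of the non-empty set $[\zeta,\omega]$.

\smallskip

\emph{Step 2: $F$ is a telescope.} Let $\varphi \colon T \to F$ be the map determined by the sequence
\[
\omega \xrightarrow{\ e\ } \omega \xrightarrow{\ e\ } \omega \xrightarrow{\ e\ } \cdots.
\]
By Step 1 and \eqref{fibers}, every $\varphi_z$ is $1$-connected. The telescope $T$ is finitely half-exact (Example \ref{telescopes}), so $\varphi$ is an equivalence by Lemma \ref{Whitehead}. In particular, $T$ is half-exact.

\smallskip

\emph{Step 3: The telescope is representable.} Let $s \colon T \to jy$ be given by Lemma \ref{graphs}. Since $n - 1 \geq 1$, the map
\[
s^* \colon \pi_0\map(jy,H) \longrightarrow \pi_0\map(T,H)
\]
is bijective for every half-exact $H$. Surjectivity for $H = T$ gives $p \colon jy \to T$ with $ps \simeq \id$. Then $sps \simeq s$, and injectivity for $H = jy$ gives $sp \simeq \id$. Hence $F \simeq T \simeq jy$.
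\end{proof}

\begin{remark}
The hypothesis $n \geq 2$ enters only through the injectivity of $s^*$. For $n=1$, the proof shows that $F$ is a retract of a representable functor, which is Heller's theorem. Such a retract need not be representable \cite[Example 3.3.4]{NRS2}.
\end{remark}

\subsection{Adjoint functor theorems for $n$-categories} Let $G \colon \D \to \C$ be a functor of $n$-categories, with $\D$ (finitely) weakly complete. For $c \in \C$, write $G_{c/} = \D \times_{\C} \C_{c/}$.

\begin{definition} \label{conditions}
The \emph{solution set condition} for $G$ asks that each $G_{c/}$ contain a small set of objects such that every object receives a morphism from one of them. The \emph{$h$-initial object condition} asks that each $\h(G_{c/})$ have an initial object.
\end{definition}

Put $\A = \D^{\op}$ and $F_c = \map_{\C}(c,G(-)) \in \PP(\A)$. We use three observations.
\begin{itemize}
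\item[(i)] $G$ has a left adjoint if and only if every $F_c$ is representable \cite[Proposition 6.1.11]{Ci}.
\item[(ii)] $\A_{/F_c} \simeq (G_{c/})^{\op}$, since $G_{c/} \to \D$ is the left fibration classified by $F_c$.
\item[(iii)] $G$ preserves small (finite) products and weak pullbacks of order $n-1$ if and only if every $F_c$ is (finitely) half-exact. Indeed, $F_c$ has $(n-1)$-truncated values, and both products and weak pullbacks in $\C$ are defined by applying the functors $\map_{\C}(c,-)$.
\end{itemize}
If $G$ is a right adjoint, each $F_c$ is representable. So $G$ has the preservation properties in (iii), each $G_{c/}$ has an initial object, and each $\pi_0F_c$ is representable on $\h(\A)$, which means that $\h(G)$ is a right adjoint. This proves the necessity of the conditions in both theorems below.

\begin{theorem}[$n$-GAFT$_{\mathrm{fin}}$] \label{nGAFTfin}
Let $1 \leq n \leq \infty$ and let $G \colon \D \to \C$ be a functor of $n$-categories with $\D$ finitely weakly complete. The following are equivalent:
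\begin{enumerate}
\item $G$ is a right adjoint.
\item $G$ preserves finite products and weak pullbacks of order $n-1$, and satisfies the $h$-initial object condition.
\item $G$ preserves finite products and weak pullbacks of order $n-1$, and $\h(G)$ is a right adjoint.
\end{enumerate}
\end{theorem}
\begin{proof}
Under (2) or (3), each $F_c$ is finitely half-exact. In case (2) it has an element satisfying condition (d) of Lemma \ref{criterion1}, and in case (3) it has one satisfying condition (b). In both cases $F_c$ is representable.
\end{proof}

\begin{theorem}[$n$-GAFT] \label{nGAFT}
Let $2 \leq n \leq \infty$, let $\D$ be a locally small weakly complete $n$-category, and let $\C$ be any $n$-category. A functor $G \colon \D \to \C$ is a right adjoint exactly when it satisfies the solution set condition and preserves small products and weak pullbacks of order $n-1$.
\end{theorem}
\begin{proof}
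If the conditions hold, then each $F_c$ is half-exact by (iii), and $\A_{/F_c}$ has a small weakly terminal set by (ii). So $F_c$ is representable by Lemma \ref{criterion2}.
\end{proof}

\section{Higher Brown representability} \label{sec:Brown}

\subsection{Preliminaries} Let $\A$ be a locally small weakly cocomplete $n$-category. We recall the definitions of \cite[Section 4]{NRS2}. We say that \emph{Brown representability holds} in $\A$ if every half-exact functor with small values is representable.

Choose a weak colimit of order $n-1$, with vertex $x_\infty$, for each sequence $x_0 \to x_1 \to \cdots$ in $\A$. These exist by Lemma \ref{graphs}. They are unique up to equivalence if $n \geq 2$; if $n=1$, the choice is part of the data. An object $g$ is \emph{compact} if
\[
\colim_k\, \map_{\A}(g,x_k) \longrightarrow \map_{\A}(g,x_\infty)
\]
is an equivalence for every sequence.

\begin{definition}
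The $n$-category $\A$ is \emph{compactly generated} if there is a small set $\G$ of compact objects such that the functors $\map_{\A}(g,-)$, $g \in \G$, jointly detect equivalences.
\end{definition}

\subsection{Compactly generated $n$-categories} We now replace the constant sequence in the proof of Criterion II by Brown's inductive construction.

\begin{theorem} \label{Brown}
For $1 \leq n \leq \infty$, Brown representability holds in every compactly generated $n$-category.
\end{theorem}
\begin{proof}
Let $\A$ and $\G$ be as above, and let $F$ be half-exact with small values. Then the sets $[\zeta,\xi]$ are small. Call $\xi \colon jx \to F$ \emph{$\G$-universal} if $\xi_g$ is an equivalence for all $g \in \G$.

\smallskip

\emph{Step 1: Every $\eta \in \A_{/F}$ maps to a $\G$-universal object.} Let $\Z = \{\Lambda^m g \mid g \in \G,\ m \geq 0\}$. Let $S$ be a small set of objects of $\A_{/F}$ containing a point of each component of $F(z)$ for each $z \in \Z$. Using Lemma \ref{cocones}, choose $\xi_0$ receiving morphisms from $\eta$ and from all $\zeta \in S$. Then choose inductively $\xi_k \to \xi_{k+1}$ coequalizing all pairs $\zeta \rightrightarrows \xi_k$ in $\h(\A_{/F})$ with $\zeta \in S$. Thus $\colim_k [\zeta,\xi_k]$ is a singleton for $\zeta \in S$. By \eqref{fibers}, Example \ref{telescopes} and Lemma \ref{Whitehead}, the associated map $\varphi \colon T \to F$ is an equivalence at every object of $\Z$, and in particular of $\G$.

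Let $\sigma \colon T \to jx_\infty$ be the chosen weak colimit of the underlying sequence in $\A$. By Lemma \ref{graphs}, $\varphi$ factors through a cocone $s \colon T \to jy$. Since $\sigma$ is a weak colimit of order $\geq 0$, the cocone $s$ factors through $\sigma$. Hence $\varphi \simeq \xi\sigma$ for some $\xi \colon jx_\infty \to F$. For $g \in \G$, the map $\sigma_g$ is an equivalence by compactness, and so is $\varphi_g$. Therefore $\xi$ is $\G$-universal, and we have morphisms $\eta \to \xi_0 \to \xi$.

\smallskip

\emph{Step 2: $\G$-universal objects represent $F$.} The category $\A_{/F}$ is non-empty by Lemma \ref{cocones}(1) for the empty family, so it contains a $\G$-universal object $\xi$. Given $u \colon \xi \to \eta$, choose $v \colon \eta \to \xi'$ with $\xi'$ also $\G$-universal. The morphism of $\A$ underlying $vu$ is inverted by $\map_{\A}(g,-)$ for every $g \in \G$, so it is an equivalence. Thus $vu$ is invertible and $u$ has a left inverse. By Lemma \ref{criterion1}, $\xi$ is an equivalence.
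\end{proof}

\end{document}
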